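\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}{Condition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\gbar}{\bar g}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hull}{Hull}

\title[Ricci curvature and finite topological type]
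{Finite Topological Type of 4-Manifolds\\ with Nonnegative Ricci Curvature\\ and Euclidean Volume Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete 4-manifold with nonnegative Ricci curvature
and Euclidean volume growth has finite topological type if and only if
its second Betti number is finite.
More precisely, such a manifold is then exhausted by smooth compact
domains, all bounded by one spherical space form, and the regions
between them are $h$-cobordisms.
We start from the positive scalar curvature cuts of An and Yoon.
The Gerstenhaber--Rothaus theorem leaves at most one spherical summand
in a cut, a rank count in the universal cover of the end shows that this
summand carries the whole fundamental group at infinity, and Norman's
trick removes the other summands smoothly.
As a consequence, an exotic $\R^4$ with such a metric would disprove the
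smooth 4-dimensional Poincar\'e conjecture.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

An open manifold has \emph{finite topological type} if it is homeomorphic
to the interior of a compact manifold with boundary.
Nonnegative Ricci curvature does not force this, even when the volume
growth is maximal: Menguy \cite{Menguy} constructed a 4-dimensional
counterexample.
His manifold has infinite second Betti number.
This leaves the question of whether finite type can also fail in a way
that homology does not detect, as it does for many open 4-manifolds.
We show that it cannot.

\begin{condition}[Geometric hypotheses]\label{cond:geometry}
Let $(M,g)$ be a complete connected orientable Riemannian 4-manifold
without boundary. Assume that $\Ric_g\ge0$ and that, for some $p\in M$,
\[
 \lim_{R\to\infty}R^{-4}\Vol_gB_R(p)>0.
\]
Orientability follows from the other hypotheses by \cite{BBP}.
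\end{condition}

\begin{theorem}\label{thm:main}
Under Condition~\ref{cond:geometry}, the following are equivalent.
\begin{enumerate}
\item $b_2(M)=\dim H_2(M;\Q)$ is finite.
\item $M$ has finite topological type.
\item $M$ is homeomorphic to the interior of a compact smooth 4-manifold
whose boundary is a spherical space form.
\end{enumerate}
\end{theorem}

Every 3-dimensional spherical space form occurs in (3), by the examples
of Zhou \cite{Zhou}.
Behind Theorem~\ref{thm:main} is a statement about the given smooth
structure.

\begin{theorem}[Cofinal spherical cuts]\label{thm:cofinal}
Under Condition~\ref{cond:geometry}, suppose $b_2(M)<\infty$.
There are a spherical space form $S^3/G$ and connected compact smooth
domains $L_j\subset\intt L_{j+1}$ with union $M$ such that every
$\partial L_j$ is diffeomorphic to $S^3/G$ and every
$L_{j+1}\setminus\intt L_j$ is an $h$-cobordism.
\end{theorem}

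Two consequences concern the case $G=1$.

\begin{corollary}[Smooth structures]\label{cor:smooth}
Under Condition~\ref{cond:geometry}, suppose $M$ is contractible.
Then $M$ is diffeomorphic to an infinite connected sum of homotopy
4-spheres. Either $M$ is diffeomorphic to the standard $\R^4$, or the
smooth 4-dimensional Poincar\'e conjecture is false.
\end{corollary}

\begin{corollary}[Homeomorphism types]\label{cor:list}
Under Condition~\ref{cond:geometry}, suppose $b_2(M)<\infty$ and $M$ is
simply connected at infinity.
Then $M$ is homeomorphic to the complement of a point in
\[
 k\CP^2\,\#\,l\overline{\CP}{}^2
 \qquad\text{or}\qquad k(S^2\times S^2)
\]
for some $k,l\ge0$, where the empty sum is $S^4$.
\end{corollary}

Under Condition~\ref{cond:geometry}, finite topological type was known
with additional curvature hypotheses: a quadratically decaying lower
bound on sectional curvature \cite{ShaShen}, or Ricci flatness
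\cite[Corollary~8.85]{CN}.
With no such hypothesis, Bru\`e, Pigati, and Semola \cite{BPS} proved
that every blow-down is a cone over a space homeomorphic to a spherical
space form; see also \cite{Semola}.
Menguy's example shows that the end of $M$ need not have the topology of
its blow-down.
Cucinotta, Magnabosco, and Semola \cite[Proposition~6.6]{CMS} showed
that if $M$ is already the interior of a compact manifold, then the
boundary has finite fundamental group.
The closest result is that of An and Yoon \cite{AY}, who proved Semola's
conjecture that a contractible $M$ is homeomorphic to $\R^4$.
To our knowledge, theirs was the only case in which finite type had been
deduced from the homotopy type of $M$.

We take our key idea from \cite{AY}.
A conformal change by a Green potential produces compact domains that
have boundary of positive scalar curvature and are also sublevels of
Morse functions of index at most two.
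The Gerstenhaber--Rothaus theorem can then be applied to their exteriors.
Earlier, that theorem was applied to cobordisms without 3-handles in
\cite{Gordon,DLVW}, and cuts of positive scalar curvature were used to
study open 4-manifolds in \cite{CMM}.

The argument of \cite{AY} ends by using the contractibility of $M$ to
trivialize the group at infinity, and then applies Freedman's
characterization of $\R^4$.
Here that group is usually nontrivial, and even a tame 4-dimensional end
with finite fundamental group need not have a collar
\cite[Section~11.9]{FQ}.
We therefore construct the cross-section directly.
The main new step is the rank count of Proposition~\ref{prop:full}.
It feeds into Theorem~\ref{thm:topology}, a criterion that involves no
metric on $M$.

Section~\ref{sec:cuts} records the cuts in the generality we need.
Sections~\ref{sec:summand}--\ref{sec:spherical} prove the criterion, and
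Section~\ref{sec:assembly} deduces the results above.
The longer proofs are placed in the appendices.

\section{Preliminaries}\label{sec:preliminaries}

Manifolds are smooth unless called topological, and homology is integral
unless coefficients are shown.
We abbreviate positive scalar curvature to PSC.
A spherical space form is a quotient $S^3/\Gamma$ by a finite subgroup
of $SO(4)$ acting freely; the trivial group is allowed.

\subsection{Domains and Morse cuts}

A \emph{domain} $K\subset M$ is a compact codimension-zero submanifold
with nonempty boundary. Put
\[
 Y_K=\partial K,\qquad E_K=M\setminus\intt K.
\]
An \emph{exhaustion} is a proper function that is bounded below.

\begin{definition}[Morse cuts and PSC cuts]
A connected domain $K$ in a connected 4-manifold $M$ is a
\emph{Morse cut} if $K=\{\Phi\le0\}$, where $\Phi$ is a Morse exhaustion
with regular value $0$ and with all indices at most two.
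It is a \emph{PSC cut} if, in addition, $Y_K$ admits a PSC metric.
\end{definition}

\begin{lemma}[Topology of a Morse cut]\label{lem:morse}
Let $K=\{\Phi\le0\}$ be a Morse cut.
\begin{enumerate}
\item $Y_K$ and $E_K$ are connected, and $\pi_1(E_K)\to\pi_1(M)$ is onto.
\item $E_K$ is homotopy equivalent, relative to $Y_K$, to a complex
obtained by attaching 2-cells to $Y_K\vee\bigvee_\alpha S^1$.
There may be infinitely many circles and 2-cells.
\item For each regular value $t>0$, the set $\{\Phi\ge t\}$ is connected
and its fundamental group maps onto $\pi_1(E_K)$.
Hence $\pi_1(E_{K'})\to\pi_1(E_K)$ is onto for every Morse cut $K'$ with
$K\subset\intt K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The handles of $-\Phi$ have index at least two.
Attaching such handles preserves the set of components and is onto on
fundamental groups.
They build $K$ from a collar of $Y_K$, which gives (1) by van Kampen's
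theorem.
They also build $E_K$ from $\{\Phi\ge t\}$, and this set lies in
$E_{K'}$ for large $t$. This gives (3).
The handles of $\Phi$ give a relative cell structure of dimension at
most two on $(E_K,Y_K)$.
Collapse a maximal forest rooted in $Y_K$, and slide the ends of the
remaining 1-cells to a base point, to obtain (2).
\end{proof}

\subsection{Three-convexity}

Mean curvature $H_q$ is taken for the outward normal, so Euclidean balls
have $H>0$.
A function is \emph{strictly} (respectively \emph{weakly})
\emph{three-convex} for a metric $q$ if its Hessian has positive
(respectively nonnegative) trace on every three-plane.
A strictly three-convex Morse function has indices at most two, and its
regular sublevels have $H_q>0$.

\section{PSC cuts without contractibility}\label{sec:cuts}

The analytic input is the following result, which is proved in \cite{AY}
with no assumption on the topology of $M$.

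\begin{theorem}[Conformal data {\cite[Proposition~3.2 and Theorem~3.3]{AY}}]
\label{input:potential}
Under Condition~\ref{cond:geometry}, there are a smooth function $u>0$
and a constant $m>0$ such that $-\Delta_gu\ge mu^3$, the metrics
\[
 \gbar=u^2g,\qquad q=u^{2/3}g
\]
are complete, and $(M,q)$ has a strictly three-convex Morse exhaustion $F$.
\end{theorem}

\begin{theorem}[PSC cuts with finite exterior groups]\label{thm:cuts}
Under Condition~\ref{cond:geometry}, there is an integer $N$ such that
every compact subset of $M$ lies in the interior of a PSC cut $K$ with
\[
 |\pi_1(E_K)|\le N.
\]
Moreover, $\Scal_q>0$ on $M$, $H_q(Y_K)>0$, and the metric induced by
$q$ on $Y_K$ is conformal to a PSC metric.
\end{theorem}

For contractible $M$, this is contained in
\cite[Sections~4--6]{AY}, and the construction is theirs.
Since their statements assume contractibility, we assemble the proof
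again in Appendix~\ref{app:cuts} from those of their lemmas that do not.

\section{From a PSC cut to a spherical summand}\label{sec:summand}

The metric plays no role in this section or the next.

\begin{condition}[Topological hypotheses]\label{cond:topology}
Let $M$ be a connected oriented 4-manifold without boundary, with
$b_2(M)<\infty$.
Assume given a family of PSC cuts, called \emph{admissible}, such that
every compact set lies in the interior of one of them and the orders
$|\pi_1(E_K)|$ have a common finite bound.
\end{condition}

\subsection{Large cuts}

Fix an admissible cut $K_0$ for which $|\pi_1(E_{K_0})|$ is maximal, and put
\[
 G=\pi_1(E_{K_0}),\qquad n=|G|.
\]
For $Z\subset E_{K_0}$, write $\wt Z$ for its preimage in the universal
cover of $E_{K_0}$.
Fix loops in $E_{K_0}$ representing all elements of $G$, and finitely
many cycles spanning $H_2(M;\Q)$.
An admissible cut is \emph{large} if its interior contains $K_0$, these
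loops, and these cycles.

\begin{lemma}[Large cuts]\label{lem:large}
Let $K$ be large, and write $Y=Y_K$ and $E=E_K$. Then
$\pi_1(E)\to G$ is an isomorphism, $\pi_1(Y)\to G$ is onto, and
\begin{equation}\label{eq:boundary}
 \partial:H_2(E,Y;\Q)\longrightarrow H_1(Y;\Q)
\end{equation}
is an isomorphism.
\end{lemma}

\begin{proof}
The first map is onto by Lemma~\ref{lem:morse}, and hence bijective by
the choice of $K_0$.
The region $W=K\setminus\intt K_0$ is connected and contains the fixed
loops, so $\wt W$ is connected. So is $\wt E$.
Their union is simply connected, and the Mayer--Vietoris sequence shows
that their intersection $\wt Y$ is connected.
Thus $\pi_1(Y)\to G$ is onto.

Since $H_2(K;\Q)\to H_2(M;\Q)$ is onto, the connecting map
$H_2(M,K;\Q)\to H_1(K;\Q)$ is injective.
After excision it factors through \eqref{eq:boundary}, which is
therefore injective.
It is onto because $H_1(E;\Q)=0$.
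\end{proof}

\subsection{At most one spherical summand}

\begin{theorem}[Gerstenhaber--Rothaus \cite{GR}]\label{input:GR}
Let $\Lambda$ be a residually finite group and $\mathcal F$ a free group.
Suppose the elements $w_\beta\in\Lambda*\mathcal F$ have linearly
independent images in $H_1(\mathcal F;\Q)$.
Then $\Lambda$ injects into
$(\Lambda*\mathcal F)/\langle\!\langle w_\beta\rangle\!\rangle$.
\end{theorem}

See \cite[Theorem~6.8]{AY} for this form with finitely many relators.
The general case follows, since a relation in the quotient uses only
finitely many relators and generators.

\begin{proposition}[The boundary of a large cut]\label{prop:one}
For every large cut $K$, there are $r\ge0$ and a spherical space form
$S^3/\Gamma$ such that
\begin{equation}\label{eq:decomposition}
 Y_K\cong S^3/\Gamma\ \#\ r(S^1\times S^2),
\end{equation}
and the map $\Gamma\to G$ induced by inclusion is injective.
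\end{proposition}

\begin{proof}
By Perelman's classification \cite{Perelman}, $Y=Y_K$ is a connected sum
of spherical space forms and $r$ copies of $S^1\times S^2$. Thus
\[
 \pi_1(Y)=\Lambda*\langle t_1,\ldots,t_r\rangle,
\]
where $\Lambda$ is the free product of the groups of the spherical
summands and the $t_i$ form a basis of $H_1(Y;\Q)$.
The group $\Lambda$ is virtually free, hence residually finite.

Use the model in Lemma~\ref{lem:morse}(2), with circles $x_\alpha$ and
attaching words $w_\beta$.
If $\mathcal F$ is free on the $t_i$ and the $x_\alpha$, then
$G=(\Lambda*\mathcal F)/\langle\!\langle w_\beta\rangle\!\rangle$.
Let $c$ be a finite rational combination of 2-cells whose total exponent
in every generator of $\mathcal F$ is zero.
The vanishing of the $x_\alpha$-exponents says that $c$ is a relative
cycle. The vanishing of the $t_i$-exponents says that its class is
killed by \eqref{eq:boundary}.
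Its class is therefore zero, and $c=0$ because there are no relative
3-cells.

Theorem~\ref{input:GR} now embeds $\Lambda$ in the finite group $G$.
A free product of two nontrivial groups is infinite, so at most one
spherical summand is different from $S^3$.
\end{proof}

\subsection{The summand carries the group at infinity}

At this stage $\Gamma$ could be a proper subgroup of $G$, with the
remaining generators supplied by the $S^1\times S^2$ summands.
The next result excludes this far out in the end.

\begin{proposition}[The full group]\label{prop:full}
There is a compact set $Q_0$ such that $\Gamma\to G$ is an isomorphism
for every large cut whose interior contains $Q_0$.
\end{proposition}

The proof, in Appendix~\ref{app:full}, studies the projective
$\Z G$-module $P=H_2(\wt E_K,\wt Y_K)$ of one large cut.
Finiteness of $b_2(M)$ directly controls only its coinvariants.
Poincar\'e--Lefschetz duality on the region out to a second cut, with
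spherical summand $S^3/\Gamma'$, controls the whole module and gives
\[
 nr+1-[G:\Gamma]\ \le\ \rank_\Z P\ \le\ nr+1-[G:\Gamma'].
\]
Since this rank is divisible by $n$, the index $[G:\Gamma']$ must be one.

\section{From a spherical summand to a smooth cross-section}
\label{sec:spherical}

Each $S^1\times S^2$ summand in \eqref{eq:decomposition} supplies an
embedded sphere with trivial normal bundle.
Norman's trick \cite{Norman} uses these spheres to replace
nullhomotopies in the exterior by smoothly embedded disks.

\begin{proposition}[Removing the other summands]\label{prop:norman}
Under Condition~\ref{cond:topology}, every compact set lies in the
interior of a connected domain $L$ with the following properties.
The domain $L$ contains a large cut, $Y_L$ is a spherical space form,
and inclusion induces isomorphisms
\begin{equation}\label{eq:isos}
 \pi_1(Y_L)\xrightarrow{\ \cong\ }\pi_1(E_L)\xrightarrow{\ \cong\ }G.
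\end{equation}
\end{proposition}

The proof is given in Appendix~\ref{app:norman}.

\begin{theorem}[A criterion for spherical ends]\label{thm:topology}
Under Condition~\ref{cond:topology}, $M$ is the union of connected
domains $L_j\subset\intt L_{j+1}$ that satisfy \eqref{eq:isos}, are
bounded by the same spherical space form, and cobound $h$-cobordisms
$V_j=L_{j+1}\setminus\intt L_j$.
\end{theorem}

\begin{proof}
Choose an exhausting nested sequence from Proposition~\ref{prop:norman}.
Only finitely many spherical space forms have fundamental group $G$, so
after passing to a subsequence all boundaries are diffeomorphic.

Write $L=L_j$, $L'=L_{j+1}$, and $V=V_j$.
By van Kampen's theorem and \eqref{eq:isos} for $L'$,
\[
 \pi_1(E_L)=\pi_1(V)*_{\pi_1(Y_{L'})}\pi_1(E_{L'})\cong\pi_1(V).
\]
Hence both boundary inclusions of $V$ induce isomorphisms on $\pi_1$.

Both boundaries are rational homology spheres, so
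\[
 H_2(M;\Q)=H_2(L;\Q)\oplus H_2(V;\Q)\oplus H_2(E_{L'};\Q).
\]
The first summand is everything, because $L$ contains a large cut.
Thus $b_2(V)=0$. Also $b_1(V)=0$, and $b_3(V)=1$ by duality.
It follows that $\chi(V)=0$, and so $\chi(\wt V)=0$.

The universal cover $\wt V$ is bounded by two 3-spheres.
Capping them gives a closed simply connected 4-manifold with Euler
characteristic two, which is a homotopy sphere.
Each boundary sphere therefore includes into $\wt V$ as a homology
equivalence. By Whitehead's theorem, $V$ is an $h$-cobordism.
\end{proof}

\section{Collars and recognition}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:cofinal}]
Theorem~\ref{thm:cuts} verifies Condition~\ref{cond:topology}.
Apply Theorem~\ref{thm:topology}.
\end{proof}

We do not claim that the individual cobordisms $V_j$ are products.
Their infinite union is one, by the following two results and the
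infinite process of Stallings \cite{Stallings}.

\begin{theorem}[Topological inputs]\label{input:cobordism}
\leavevmode
\begin{enumerate}
\item A 4-dimensional $h$-cobordism between spherical space forms has
zero Whitehead torsion \cite{KS}.
\item A compact 5-dimensional $s$-cobordism with finite fundamental
group that is a product along its side boundary is a topological
product, extending the given product structure \cite[Theorem~7.1A]{FQ}.
\end{enumerate}
\end{theorem}

\begin{proposition}[The collar]\label{prop:collar}
In Theorem~\ref{thm:topology}, $E_{L_1}$ is homeomorphic to
$Y_{L_1}\times[0,\infty)$.
\end{proposition}

\begin{proof}
Write gluing of cobordisms as juxtaposition and reversal as a bar.
Let $U$ be an $h$-cobordism from a spherical space form $Y$ to another
one, $Y'$. Then
\[
 \partial(U\times I)
 =(Y\times I)\cup\bigl(U\times0\ \cup\ Y'\times I\ \cup\ U\times1\bigr).
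\]
After collars are inserted, $U\times I$ is an $h$-cobordism from
$Y\times I$ to $U\bar U$ that is a product along its side boundary.
Its torsion is that of $(U,Y)$.
Theorem~\ref{input:cobordism} gives a homeomorphism
$U\bar U\cong Y\times I$ that is the identity on both ends.
In the same way, $\bar UU\cong Y'\times I$.

Put $U_j=V_1\cdots V_j$, and replace a collar of $Y_{L_{j+1}}$ by
$\bar U_jU_j$. This yields
\begin{align*}
 E_{L_1}=V_1V_2V_3\cdots
 &\cong V_1(\bar U_1U_1)V_2(\bar U_2U_2)V_3\cdots\\
 &=(U_1\bar U_1)(U_2\bar U_2)\cdots
 \cong Y_{L_1}\times[0,\infty).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are immediate.
If (1) holds, Theorem~\ref{thm:cuts} and Proposition~\ref{prop:collar}
show that $M$ is $L_1$ with an open topological collar attached.
Hence $M$ is homeomorphic to $\intt L_1$.
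\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
By \cite[Theorem~1.1]{AY}, $M$ is homeomorphic to $\R^4$.
It is thus simply connected at infinity, and
Proposition~\ref{prop:collar} gives $G=1$.
Each $L_j$ is a deformation retract of $M$ with boundary $S^3$.
Capping $L_1$ and the $V_j$ with balls gives homotopy 4-spheres whose
infinite connected sum is $M$.

If all homotopy 4-spheres are standard, each $L_j$ is the complement of
a smooth open ball in $S^4$, and so is a smooth ball.
By the disk theorem, every $V_j$ is then diffeomorphic to $S^3\times I$,
and $M$ is diffeomorphic to $\R^4$.
\end{proof}

Corollary~\ref{cor:list} uses one more property of the cuts, proved in
Appendix~\ref{app:signature}.

\begin{lemma}[Vanishing signature]\label{lem:signature}
Let $(K,q)$ be a compact spin 4-manifold with $\Scal_q>0$ and
$H_q(\partial K)>0$.
Suppose $\partial K\cong r(S^1\times S^2)$ and its induced metric is
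conformal to a PSC metric. Then $K$ has signature zero.
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
Again $G=1$, so $M$ is simply connected by Lemma~\ref{lem:morse}(1).
The closed smooth manifold $X=L_1\cup B^4$ is simply connected, and $M$
is homeomorphic to $X$ minus a point.

If the intersection form of $X$ is odd, it is diagonal, by Donaldson's
theorem \cite{Donaldson} in the definite case and by the classification
of indefinite forms otherwise.
If it is even, then $M$ is spin.
Take a large cut $K$ from Theorem~\ref{thm:cuts}.
Its boundary is $r(S^1\times S^2)$ by Proposition~\ref{prop:one}.
Since $H_2(K;\Q)\to H_2(M;\Q)$ is onto, $K$ and $X$ have the same
signature, which vanishes by Lemma~\ref{lem:signature}.
The form is then a sum of hyperbolic planes.
In both cases Freedman's classification \cite{Freedman} identifies $X$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

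In dimension four, with nonnegative Ricci curvature and Euclidean volume
growth, an infinite second Betti number is the only obstruction to
finite topological type.
Curvature enters the proof of this statement only through
Theorem~\ref{thm:cuts}.
Theorem~\ref{thm:topology} and Proposition~\ref{prop:collar} apply to
any other construction of cuts satisfying Condition~\ref{cond:topology}.

Three questions are not settled here.
The cross-sections are smooth, but the collar is only topological.
We do not prove that $S^3/G$ is the cross-section of the blow-downs in
\cite{BPS}.
Finally, we give no description of the end when $b_2(M)=\infty$, since
\eqref{eq:boundary} then fails to be injective.

\section*{AI Usage}

This paper was written by an AI system (Claude, Anthropic).
It has not been reviewed by a human referee.

\appendix

\section{Proofs of Section~\ref{sec:cuts}}\label{app:cuts}

Fix $u,m,\gbar,q,F$ as in Theorem~\ref{input:potential}.
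For a nonempty compact set $K$, let $\Hull(K)$ consist of the points $x$
with $v(x)\le\max_Kv$ for all smooth weakly three-convex functions $v$
on $M$.
A compact set $S$ satisfies the \emph{maximum principle off $K$} if no
smooth function has a local maximum on $S$ at a point of $S\setminus K$
where it is strictly three-convex.

We use the following results. None of them assumes contractibility.

\begin{enumerate}
\item[(A)] \emph{Outermost domains}
(\cite{Eichmair}; see \cite[Theorem~5.5]{AY}).
Let $A\subset\intt B$ be domains and let $k>0$ be smooth, with
$H_q(Y_A)<k$ and $H_q(Y_B)>k$.
There is a domain $T$ with $A\subset\intt T$, $T\subset\intt B$, and
$H_q(Y_T)=k$, which contains every domain $D$ satisfying
$A\subset D\subset\intt B$ and $H_q(Y_D)\le k$.

\item[(B)] \emph{Hulls} (\cite[Lemma~C.3]{AY}).
$\Hull(K)$ is compact and satisfies the maximum principle off $K$.

\item[(C)] \emph{Distance from mean-convex boundaries}
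(\cite[Lemma~C.2]{AY}).
Given compact sets $K\subset\intt T$ and $T\subset B$, and $\delta>0$,
there is $\varepsilon>0$ with the following property.
If $D$ is a domain with $T\subset D\subset B$ and $H_q(Y_D)\ge\delta$,
and a compact set $S\subset D$ satisfies the maximum principle off $K$,
then $d_q(S,Y_D)\ge4\varepsilon$.

\item[(D)] \emph{Defining functions} (\cite[Lemmas~C.5--C.6]{AY}).
A domain $K$ with $H_q(Y_K)>0$ and $\Hull(K)=K$ is the regular sublevel
$\{\Phi\le0\}$ of a strictly three-convex Morse exhaustion.

\item[(E)] \emph{Annuli}
(\cite[Theorem~4.8]{CMS}, in the form used in \cite[Appendix~B]{AY}).
Write $B_s=B_s(p)$ for $g$-balls.
There is $N$ such that, for all large $s$, some open connected set $A_s$
satisfies
\[
 B_{4s}\setminus B_{3s}\subset A_s\subset B_{5s}\setminus B_{2s},
\]
and the image of $\pi_1(A_s)$ in $\pi_1(B_{6s}\setminus B_s)$ has order
at most $N$.

\item[(F)] \emph{Images in van Kampen's theorem} (\cite[Lemma~B.1]{AY}).
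If $U$, $V$, and $U\cap V$ are open and path connected, the images of
$\pi_1(U)$ and $\pi_1(V)$ in $\pi_1(U\cup V)$ intersect in the image of
$\pi_1(U\cap V)$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:cuts}}

\begin{proof}
Let $Q$ be compact. We may assume that it is nonempty and connected.

\emph{Step 1: the prescribed mean curvature.}
Let $A$ be a component of a regular sublevel of $F$ with
$Q\subset\intt A$.
Smoothing a $\gbar$-distance function gives an exhaustion $\rho$ with
$|d\rho|_{\gbar}\le2$ and $\rho\le0$ on $A$.
Put $\ell=4\pi/\sqrt m$.
Let $B$ be a component of a regular sublevel $\{F\le b\}$ whose interior
contains $\{\rho\le\ell\}$.

Choose $0<\beta_1<\beta_0<\pi/2$ with
\[
 \sqrt m\tan\beta_0>u^{-2/3}H_q\ \text{ on }Y_A,\qquad
 \sqrt m\tan\beta_1<u^{-2/3}H_q\ \text{ on }Y_B.
\]
Let $\beta$ be a smooth monotone function with $|\beta'|\le\sqrt m/4$
that equals $\beta_0$ on $(-\infty,0]$ and $\beta_1$ on $[\ell,\infty)$.
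Set
\[
 h=\sqrt m\tan\beta(\rho),\qquad k=u^{2/3}h.
\]
Then $k>0$, $H_q(Y_A)<k$, $H_q(Y_B)>k$, and
$2|dh|_{\gbar}\le h^2+m$.
With $z=u^{-4/3}|du|_g$, the conformal change formulas give
\[
 \Scal_q\ge2mu^{4/3}+\tfrac43z^2>0,\qquad
 |dk|_q\le\tfrac23kz+u^{4/3}|dh|_{\gbar}.
\]
Consequently,
\begin{equation}\label{eq:positive}
 \Scal_q+\tfrac43k^2-2|dk|_q
 \ge\tfrac43\bigl(z-\tfrac k2\bigr)^2+mu^{4/3}>0.
\end{equation}

\emph{Step 2: the boundary.}
Let $T$ be given by (A).
On each component $\Sigma$ of $Y_T$, the linearization of $H_q-k$ has
nonnegative first eigenvalue.
Otherwise its positive eigenfunction would push $\Sigma$ outward to a
hypersurface with $H_q<k$, contradicting (A).
The Gauss equation and $|\mathrm{II}|^2\ge k^2/3$ turn this into
\[
 \int_\Sigma\bigl(2|d\eta|^2+\Scal_\Sigma\eta^2\bigr)
 \ge\int_\Sigma\bigl(\Scal_q+\tfrac43k^2-2|dk|_q\bigr)\eta^2
 \qquad(\eta\in C^\infty(\Sigma)).
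\]
By \eqref{eq:positive}, the conformal Laplacian
$-8\Delta_\Sigma+\Scal_\Sigma$ is positive.

Let $K^+$ be the component of $T$ containing $A$, and let $\tau$ be the
signed $q$-distance to its boundary, negative inside.
Put $K=\{\tau\le-c\}$.
For small $c>0$, this is a connected domain with $Q\subset\intt K$,
the levels $-c\le\tau\le0$ are smooth and strictly mean convex, and the
conformal Laplacian of $Y_K$ is positive.

\emph{Step 3: the hull.}
Put $S=\Hull(K)$.
Suppose $S$ lies in the union of two disjoint compact sets, the first of
which contains $K$. Then $S$ misses the second, since a maximum of $F$
on that part of $S$ would contradict (B).
As $S\subset\{F\le b\}$, this shows that $S\subset B$.

Take $\varepsilon$ from (C) with $\delta=\min_Bk$, and let $U_a$ be the
$a$-neighborhood of $S$ for $q$.
Applying (C) to $B$ gives $U_{3\varepsilon}\subset\intt B$.
Choose a domain $D\supset T\cup S$ that agrees with $T$ outside
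$U_\varepsilon$.
Choose a smooth function $k'\ge k$ that equals $k$ outside
$U_{2\varepsilon}$ and is so large on $\overline{U_\varepsilon}$ that
$H_q(Y_D)\le k'$.
Then (A), applied to $k'$, gives a domain $T'\supset D$ with
$H_q(Y_{T'})=k'\ge\delta$.
By (C), its boundary misses $U_{2\varepsilon}$, so $H_q(Y_{T'})=k$.
The maximality of $T$ now gives $S\subset T'\subset T$, and the first
observation of this step gives $S\subset K^+$.

If $S\ne K$, then $\tau|_S$ has a maximum at a point outside $K$.
The level through that point is strictly mean convex, so
$e^{\lambda\tau}$ is strictly three-convex there for large $\lambda$.
This contradicts (B). Hence $S=K$, and (D) shows that $K$ is a PSC cut.

\emph{Step 4: the exterior group.}
Fix finitely many based loops in $O=M\setminus K$, which is homotopy
equivalent to $E_K$.
Take $s$ so large that they lie in $B_{3s}$ and $K\subset B_s$. Put
\[
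 U=(A_s\cup B_{4s})\setminus K,\qquad
 V=A_s\cup\{x:d_g(p,x)>3s\}.
\]
Then $U\cup V=O$ and $U\cap V=A_s$.
Both sets are connected: from any point outside $A_s$, follow a path in
$O$ until it first reaches distance $7s/2$ from $p$, where it lies in
$A_s$.
By Lemma~\ref{lem:morse}(3), $\pi_1(V)\to\pi_1(O)$ is onto.
After moving the base point within $U$, (F) places the classes of our
loops in the image of $\pi_1(A_s)$.
By (E), there are at most $N$ of them.
Thus $|\pi_1(E_K)|\le N$.
\end{proof}

\section{Proofs of Section~\ref{sec:summand}}\label{app:full}

\subsection{Proof of Proposition~\ref{prop:full}}

\begin{proof}
Fix a large cut $K$, with $Y=Y_K$, $E=E_K$, and $\Gamma,r$ as in
\eqref{eq:decomposition}.
By Lemma~\ref{lem:large}, $\wt E$ is simply connected and $\wt Y$ is
connected.

\emph{Step 1: the covering of the boundary.}
The group $\pi_1(\wt Y)$ is the kernel of a surjection from
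$\Gamma*\langle t_1,\ldots,t_r\rangle$ onto $G$ that is injective on
$\Gamma$. It is therefore free.
Its Euler characteristic is $n(|\Gamma|^{-1}-r)$, so
\begin{equation}\label{eq:cover}
 b_1(\wt Y)=nr+1-[G:\Gamma].
\end{equation}

\emph{Step 2: a projective module.}
By Lemma~\ref{lem:morse}(2), the homology of $(\wt E,\wt Y)$ is that of
a complex $C_2\to C_1$ of free $\Z G$-modules.
Since $H_1(\wt E,\wt Y)=0$, the differential is onto.
Thus the homology is concentrated in degree two, and
\[
 P=H_2(\wt E,\wt Y)
\]
is a direct summand of $C_2$.
In particular, $P$ is projective over $\Z G$ and free over $\Z$.
It maps onto $H_1(\wt Y)$, so \eqref{eq:cover} gives
\begin{equation}\label{eq:lower}
 \rank_\Z P\ge nr+1-[G:\Gamma]>nr-n.
\end{equation}

\emph{Step 3: comparison with a second cut.}
Let $K'$ be an admissible cut with $K\subset\intt K'$.
It is large, and we mark its data with primes.
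Put $W=K'\setminus\intt K$.
In this step homology has rational coefficients.

By excision, $H_*(\wt E,\wt W)=H_*(\wt E',\wt Y')$, which is concentrated
in degree two. The sequence of the triple $(\wt E,\wt W,\wt Y)$ gives
$H_i(\wt W,\wt Y)=0$ for $i\ne1,2$, and an exact sequence
\begin{equation}\label{eq:triple}
 0\to H_2(\wt W,\wt Y)\to P\otimes\Q\to P'\otimes\Q
  \to H_1(\wt W,\wt Y)\to0.
\end{equation}
The same holds for the triple $(E,W,Y)$.
There the two middle terms have dimensions $r$ and $r'$, by
\eqref{eq:boundary}. Hence $\chi(W,Y)=r-r'$.
Since $W$ is compact, passing to the $n$-fold cover gives
\begin{equation}\label{eq:euler}
 \dim H_2(\wt W,\wt Y)-\dim H_1(\wt W,\wt Y)=n(r-r').
\end{equation}

Poincar\'e--Lefschetz duality gives
$H_1(\wt W,\wt Y')\cong H^3(\wt W,\wt Y)=0$.
Thus $H_1(\wt Y')\to H_1(\wt W)$ is onto.
So is $H_1(\wt W)\to H_1(\wt W,\wt Y)$, because $\wt Y$ is connected.
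By \eqref{eq:cover} for $K'$,
\[
 \dim H_1(\wt W,\wt Y)\le nr'+1-[G:\Gamma'].
\]
Substituting this in \eqref{eq:euler} cancels $r'$:
\begin{equation}\label{eq:upper}
 \dim H_2(\wt W,\wt Y)\le nr+1-[G:\Gamma']\le nr.
\end{equation}

\emph{Step 4: divisibility.}
Every finite subset of $P\otimes\Q$ lies in the subspace
$H_2(\wt W,\wt Y;\Q)$ of \eqref{eq:triple} once $K'$ contains a suitable
compact set. By \eqref{eq:upper}, $P$ has finite rank at most $nr$.

This rank is divisible by $n$, by a standard argument
(compare \cite{Swan}).
Indeed, let $G_\ell$ be a Sylow $\ell$-subgroup of $G$.
Then $P/\ell P$ is projective, hence free, over the local ring
$\mathbb F_\ell[G_\ell]$, so $|G_\ell|$ divides $\rank_\Z P$.
Together with \eqref{eq:lower}, this gives $\rank_\Z P=nr$.

Let $Q_0$ be a compact set containing $K$ and the projections of
relative cycles forming a basis of $P$.
If $Q_0\subset\intt K'$, the left side of \eqref{eq:upper} equals $nr$.
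Hence $[G:\Gamma']=1$.
\end{proof}

\section{Proofs of Section~\ref{sec:spherical}}\label{app:norman}

\subsection{Proof of Proposition~\ref{prop:norman}}

\begin{proof}
Choose a large cut $K$ whose interior contains $Q_0$ and the given
compact set. Write $Y=Y_K$ and $E=E_K$.
Let $S_1,\ldots,S_r\subset Y$ be disjoint nonseparating spheres, one in
each $S^1\times S^2$ summand.
Their complement is $S^3/\Gamma$ with $2r$ balls removed.
By Proposition~\ref{prop:full}, its fundamental group maps
isomorphically onto $\pi_1(E)=G$.

\emph{Step 1: circles and disks.}
Choose disjoint embedded circles $\gamma_i\subset Y$ such that
$\gamma_i$ crosses $S_i$ once, transversely, and misses $S_j$ for
$j\ne i$.
By composing with loops in the complement of the spheres, we may arrange
that each $\gamma_i$ is nullhomotopic in $E$.
Choose generically immersed disks $D_i\subset E$ bounded by the
$\gamma_i$, meeting a collar $Y\times[0,1]$ exactly in
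$\gamma_i\times[0,1]$.
The spheres $S_i'=S_i\times\{\frac12\}$ are disjoint and have trivial
normal bundles.
The disk $D_i$ meets $S_i'$ in one transverse point and misses the other
$S_j'$.

\emph{Step 2: Norman's trick.}
For each double point of $\bigcup D_i$, choose one of its two sheets,
lying on $D_j$ say, and a parallel copy of $S_j'$.
Use different copies for different double points.
In $D_j$, join the double point by an arc to the point where this copy
meets $D_j$.
The arcs can be chosen disjoint, avoiding all other double points and
all other intersections with the spheres and their copies.

Remove a small disk from the other sheet and a small disk from the
parallel copy, and join the resulting circles by the normal circle
bundle of $D_j$ over the arc.
This takes the connected sum of a disk with a sphere, removes the double
point, and creates no new one.
We obtain disjoint smoothly embedded disks, again called $D_i$, with the
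same boundaries and the same intersections with the $S_j'$.

\emph{Step 3: the new domain.}
Let $L$ be the union of $K$ and thin tubular neighborhoods of the $D_i$,
with corners rounded.
Then $Y_L$ is obtained from $Y$ by integral surgery on the $\gamma_i$.
A neighborhood of $S_i\cup\gamma_i$ in $Y$ is a punctured
$S^1\times S^2$ in which $\gamma_i$ is a circle factor.
Surgery with any integral framing turns it into a ball.
The complement $Y^\circ$ of these neighborhoods is $S^3/\Gamma$ with $r$
balls removed. Hence $Y_L\cong S^3/\Gamma$.

By general position, $\pi_1(E_L)\to\pi_1(E)$ is onto, and its kernel is
normally generated by meridians of the $D_i$.
The meridian of $D_i$ bounds the disk $S_i'\cap E_L$.
So this map is an isomorphism.
Finally, $Y^\circ$ carries $\pi_1(Y_L)$, and its fundamental group maps
isomorphically onto $G$. This proves \eqref{eq:isos}.
\end{proof}

\section{Proofs of Section~\ref{sec:assembly}}\label{app:signature}

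\subsection{Proof of Lemma~\ref{lem:signature}}

\begin{proof}
Give $Y=\partial K$ the induced spin structure.
For a metric $\gamma$ on $Y$ whose Dirac operator is invertible, and a
compact Riemannian spin 4-manifold $Z$ with spin boundary $(Y,\gamma)$,
put
\[
 w(\gamma)=\ind D^+_Z+\tfrac18\sigma(Z).
\]
The index is taken with the Atiyah--Patodi--Singer boundary condition
of the intrinsic Dirac operator of $Y$.
It is unchanged when the metric of $Z$ is deformed to a product near the
boundary with $\gamma$ fixed.
By \cite{APS}, $w(\gamma)$ does not depend on $Z$, and it is constant
along paths of metrics with invertible Dirac operator.

Metrics conformal to PSC metrics have invertible Dirac operator, by the
Lichnerowicz formula and conformal covariance.
They form a path-connected set, because the PSC metrics on $Y$ do
\cite{BK}. Hence $w$ takes a single value on this set.

If $Z$ has PSC and mean-convex or minimal boundary, the Lichnerowicz
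formula with its boundary term excludes harmonic spinors satisfying the
boundary condition \cite{HMZ}. Then $\ind D_Z^+=0$.
Applied to $K$, this shows that the value of $w$ is $\sigma(K)/8$.

The spin structure of $Y$ also extends over the boundary connected sum
of $r$ copies of $S^1\times B^3$.
This manifold has signature zero, and it has a PSC metric that is a
product near the boundary \cite{Gajer}.
The value of $w$ is therefore zero, and $\sigma(K)=0$.
\end{proof}

\end{document}
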